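# A SHORT PROOF OF SAMPLING INVARIANCE IN SEMIPARAMETRIC ASSOCIATION MODELS

Claude

*Autonomous unpublished manuscript*

Osius showed that a sample drawn conditionally on $Y$ may be analyzed, for asymptotic inference on an odds ratio parameter $\theta$, as though it had been drawn conditionally on $X$. We give a short proof based on one observation: the influence function of $\hat\theta$ has mean zero within each subsample, so fixing the subsample sizes removes none of its variance. No block matrix calculations or third derivatives are needed, and second moments replace third moments. An example shows that in nonlinear models the consistent estimate has to be taken as a local maximizer of the likelihood. In log-bilinear models it is the global maximizer.

**1. Introduction and outline.** An association model for random elements $X$ and $Y$ prescribes their log-odds ratio function $\psi_\theta(x,y)$ and leaves both marginal distributions free. Suppose that $X$ is sampled conditionally on finitely many values of $Y$, as in a case-control study, and that $\lambda=(\theta,\gamma)$ is estimated from the logistic likelihood of $Y$ given $X$, with intercepts $\gamma$. This likelihood belongs to the opposite sampling scheme. The main result of Osius [8] (Theorem 5 and its corollary, with hypotheses verified in Theorem 6) is that its observed information $\mathbf J$ nevertheless gives valid inference for $\theta$:

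$$\hat\theta\underset{\text{as.}}{\sim}N\big(\theta,[\mathbf J^{-1}(\hat\lambda)]_{\theta\theta}\big).\tag{1.1}$$

For linear logistic regression this is due to Prentice and Pyke [9]. Extensions were given by Weinberg and Wacholder [14], Carroll, Wang and Wang [4] and Scott and Wild [11], and the linear case has also been developed for density ratio models [3, 10]. The proof in [8] follows [9]: the difference between the information matrix and the covariance matrix of the score is factorized block by block, and the result is inserted into the sandwich formula. Consistency is obtained from Wald's method [13], and convergence of $\mathbf J$ from bounds on all third derivatives. Byrne and Dawid [2] have a short argument by profile likelihoods, but their statement on covariances concerns finite-dimensional families of joint distributions. Franke and Osius [6] use projections for contingency tables and rely on the existing limit theorems.

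Our proof multiplies the score by the inverse information *before* any covariance is computed. The subsample means of the resulting function are explicit vectors with vanishing $\theta$-components, and the limiting covariance can be read off. All the analysis is done by a single bound on the Hessian. Apart from calculus, the proof uses dominated convergence, the strong law of large numbers, the central limit theorem and Slutsky's lemma.

The ingredients have precedents. The connection between the intercept columns of the information matrix and the subsample means of the score occurs as one step, (A.8), of the calculation in [8]. Closest in spirit is the efficiency proof of Breslow, Robins and Wellner [1], who work with influence functions for binary linear logistic regression when the case-control status is random. Deriving consistency from local concavity is classical; compare [5]. The contribution here is to reduce the general theorem, with fixed subsample sizes, to these few steps.

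Section 2 sets up the model and Section 3 states the basic identity. Consistency and asymptotic normality follow in Sections 4 and 5. The complete proof of (1.1) is in Appendices A.1–A.3. Appendix A.4, which is not needed for it, concerns the consistency theorem of [8].

**2. Association models and estimation.** Let $X$ take values in an arbitrary measurable space. Fix the values $y_0,\dots,y_K$ on which sampling is conditioned, with $y_0$ as reference value for the odds ratio, and put $\psi_k(x,\theta)=\psi_\theta(x,y_k)$. Thus $\psi_0=0$. Each $\psi_k$ is assumed measurable in $x$ and twice continuously differentiable in $\theta\in\mathbb R^S$. This covers the models $G(h_X(x),h_Y(y),\theta)$ of [8].

If $\theta^\circ$ is the true parameter, the joint density is $\exp\psi_{\theta^\circ}(x,y)$ times a function of $x$ times a function of $y$. Hence the conditional distributions $Q_k=\mathcal L(X\mid Y=y_k)$ satisfy

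$$dQ_k=a_k\exp[\psi_k(x,\theta^\circ)]\,dQ_0\tag{2.1}$$

with constants $a_k>0$ and $a_0=1$. No other feature of the model will be used. We observe independent $X_{ki}$, distributed as $X_k\sim Q_k$, for $k=0,\dots,K$ and $i=1,\dots,n_k$. As in [8], the total size $n$ tends to infinity with fixed proportions $r_k=n_k/n>0$.

For $\lambda=(\theta,\gamma_1,\dots,\gamma_K)$ and $\gamma_0=0$ define

$$u_k(x\mid\lambda)=\gamma_k+\psi_k(x,\theta),\qquad p_k=\frac{\exp u_k}{\sum_l\exp u_l},$$

$$\ell(\lambda)=\sum_k\sum_i\log p_k(X_{ki}\mid\lambda),\qquad \mathbf J(\lambda)=-D^2\ell(\lambda).$$

Sums over $k$ and $l$ run from $0$ to $K$, gradients are columns, and matrices carry the operator norm. As functions of the data, $\ell$ and $\mathbf J$ are the log-likelihood and the observed information for sampling $Y$ conditionally on $X$.

We recall why $\ell$ is used for estimation ([8], Section 4; see also [2]). On the table of observed values $(x_j,y_k)$, the model has cell probabilities proportional to $\exp[\beta_j+\gamma_k+\psi_k(x_j,\theta)]$. The $\beta_j$ can produce any positive row marginal without changing the $p_k$. So the profile likelihood of $\theta$ for the whole table is proportional to the one for $Y$ given $X$, and by symmetry to the one for $X$ given $Y$. All three have the same maximizers.

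**3. Conditional likelihood.** Identify $y_k$ with $k$. Let $P^*$ be the distribution of $(X,Y)$ under which $Y=k$ with probability $r_k$ and $X$ is then drawn from $Q_k$. By (2.1) and Bayes' formula,

$$P^*(Y=k\mid X)=p_k(X\mid\lambda^\circ),\qquad\text{where }\lambda^\circ=(\theta^\circ,\gamma^\circ),\quad\gamma_k^\circ=\log(r_ka_k/r_0).$$

For integrable functions $f_k$, the strong law in each subsample gives

$$\frac1n\sum_k\sum_if_k(X_{ki})\longrightarrow\sum_kr_kEf_k(X_k)=E^*f_Y(X)\qquad\text{almost surely.}\tag{3.1}$$

Differentiating $\log p_k$ we find

$$s_k:=D\log p_k=Du_k-\sum_lp_lDu_l,\qquad\sum_kp_ks_k=0,\tag{3.2}$$

$$-D^2\log p_k=\sum_lp_ls_ls_l^T+\sum_lp_lD^2u_l-D^2u_k.\tag{3.3}$$

Write $s=s_Y(X\mid\lambda^\circ)$ and $\mathbf I=E^*(ss^T)$. By (3.2), $E^*(s\mid X)=0$. The last two terms of (3.3) cancel on averaging over $k$ with weights $p_k$. Hence

$$\mathbf I=E^*[-D^2\log p_Y(X\mid\lambda^\circ)]\tag{3.4}$$

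whenever the right-hand side exists, and $\mathbf I$ is the matrix $\bar{\mathbf I}(\lambda^\circ)$ of [8]. We assume throughout:

CONDITION (R). $E^*\|s\|^2<\infty$, and $\mathbf I$ is positive definite.

Finiteness is implicit in [8]. Since $s_k-s_0=Du_k$, (3.2) shows that

$$t^T\mathbf It=0\quad\Longleftrightarrow\quad t^TDu_k(X\mid\lambda^\circ)=0\text{ almost surely for all }k.\tag{3.5}$$

So $\mathbf I$ is positive definite exactly when, at $\theta=\theta^\circ$, no $\tau\ne0$ makes all the $\tau^TD_\theta\psi_k(X,\theta)$ almost surely constant. Required for every $\theta$, this is Condition (R2″) of [8]. Positive definiteness also follows from that of the normalized score covariance

$$\boldsymbol\Sigma=\sum_kr_k\operatorname{Cov}s_k(X_k\mid\lambda^\circ),$$

which is Condition (R2) there, because $\mathbf I-\boldsymbol\Sigma$ is positive semidefinite. We allow $\boldsymbol\Sigma$ to be singular. It is singular under independence, where the $\gamma$-components of $D\ell(\lambda^\circ)$ are nonrandom.

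For $k\ge1$ let $e_k\in\mathbb R^{S+K}$ be the unit vector of the coordinate $\gamma_k$, and let $e_0=-(e_1+\dots+e_K)$. The following identity, proved in Appendix A.1, is the reason for the invariance.

THEOREM 1 (Centering). *The functions $\varphi_k(x)=\mathbf I^{-1}s_k(x\mid\lambda^\circ)$ satisfy*

(a) $E\varphi_k(X_k)=e_k/r_k$ *for* $k=0,\dots,K$;

(b) $\mathbf V:=\sum_kr_k\operatorname{Cov}\varphi_k(X_k)=\mathbf I^{-1}-\sum_ke_ke_k^T/r_k$.

By definition $\mathbf V=\mathbf I^{-1}\boldsymbol\Sigma\mathbf I^{-1}$. No $e_k$ has a $\theta$-component, so $\mathbf V_{\theta\theta}=[\mathbf I^{-1}]_{\theta\theta}$. Thus (b) contains both parts of Theorem 3 in [8].

*Log-bilinear association*: Here $\psi_k(x,\theta)=h_X(x)^T\theta v_k$ with a matrix parameter $\theta$ and $v_k=h_Y(y_k)$. Suppose that $h_X(X)$ has finite second moments under $P^*$ and is not concentrated on a hyperplane, and that $v_1,\dots,v_K$ span the space in which they lie. Then (R) holds: if each $h_X(X)^T\tau v_k$ is almost surely constant, then each $\tau v_k$ vanishes, and hence $\tau=0$.

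**4. Asymptotics and consistency.** The limit theorem of [8] is formulated for an arbitrary sequence of estimates $\hat\lambda=\hat\lambda^{(n)}$ in terms of four conditions, whose labels we retain.

CONDITION (N1). $D\ell(\hat\lambda)=o_P(\sqrt n)$.

CONDITION (N2). $\hat\lambda\to\lambda^\circ$ in probability.

CONDITION (N3). $\mathbf A_n:=n^{-1}\int_0^1\mathbf J(\lambda^\circ+t[\hat\lambda-\lambda^\circ])\,dt\to\mathbf I$ in probability.

CONDITION (N4). $n^{-1}\mathbf J(\hat\lambda)\to\mathbf I$ in probability.

One moment assumption suffices to verify all four.

CONDITION (M). For some $\varepsilon^\circ>0$ and all $l$,

$$E^*\sup_{\|\theta-\theta^\circ\|\le\varepsilon^\circ}\big(\|D_\theta\psi_l(X,\theta)\|^2+\|D^2_\theta\psi_l(X,\theta)\|\big)<\infty.$$

This is weaker than Condition (MC) of [8], which requires third, second and first moments for the local suprema of the first, second and third derivatives, respectively. The next result is proved in Appendix A.2.

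THEOREM 2 (Consistency). *Assume Condition (M).*

(a) *Condition (N2) implies Conditions (N3) and (N4).*

(b) *There is a closed ball $B$ centered at $\lambda^\circ$ such that a maximizer $\hat\lambda$ of $\ell$ over $B$ converges to $\lambda^\circ$ almost surely. Almost surely, for all large $n$, it is the only maximizer over $B$ and the only solution of $D\ell=0$ in $B$. In particular it satisfies (N1)–(N4).*

(c) *If the $\psi_k$ are linear in $\theta$, then almost surely, for all large $n$, this $\hat\lambda$ is the only global maximizer of $\ell$ and the only solution of $D\ell=0$.*

Maximizers are chosen measurably, which is possible for a function that is measurable in the data and continuous on a compact parameter set ([7], Lemma 2).

Theorem 4 of [8] asserts consistency and uniqueness of the *global* maximizer for nonlinear models too. Its proof passes from pointwise convergence of the Hessian to concavity on the whole parameter space. Under (R2″) the assertion is false in general, as we show in Appendix A.4. There we also prove its local version under the integrability assumptions of [8], without (M). The normality theorem is unaffected, since it applies to any estimate satisfying the conditions above.

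*Log-bilinear association*: Condition (M) holds if $E\|h_X(X_k)\|^2<\infty$ for all $k$. Part (c) then gives the whole conclusion of Theorem 4 in [8].

**5. Asymptotic normality.** We can now state the main result, which is proved in Appendix A.3. A superscript minus denotes the Moore–Penrose inverse, and $\mathbb I$ is the identity matrix.

THEOREM 3 (Normality). *For every sequence of estimates satisfying Conditions (N1) and (N3),*

(a) $\sqrt n(\hat\lambda-\lambda^\circ)\xrightarrow{\mathcal L}N(0,\mathbf I^{-1}\boldsymbol\Sigma\mathbf I^{-1})$;

(b) $\sqrt n(\hat\theta-\theta^\circ)\xrightarrow{\mathcal L}N(0,[\mathbf I^{-1}]_{\theta\theta})$.

COROLLARY. *If Condition (N4) holds as well, then*

(c) $\big([\mathbf J(\hat\lambda)^-]_{\theta\theta}^{1/2}\big)^-(\hat\theta-\theta^\circ)\xrightarrow{\mathcal L}N(0,\mathbb I)$.

These are Theorem 5 of [8] and its corollary, and (c) is the precise form of (1.1). Both $\hat\theta$ and $\mathbf J(\hat\lambda)$ are computed exactly as they would be for a sample drawn conditionally on $X$. The resulting Wald tests and confidence regions for $\theta$ are therefore asymptotically valid for sampling conditional on $Y$. Under (M), Theorem 2 shows that (a)–(c) hold for every consistent approximate solution of the likelihood equation, and that such a solution exists.

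*Log-bilinear association*: Under the assumptions at the end of Section 3, (a)–(c) hold for the maximum likelihood estimate. The third moments used in [8] are not needed.

**6. Discussion.** Passing from a sample of pairs to subsamples of fixed size removes from the variance of an average the part that lies between the subsamples. For the influence function $\varphi_Y(X)$ this part is $\sum_ke_ke_k^T/r_k$, which involves only the intercepts. The cause is that the score for $\gamma_k$ differs from the indicator of $\{Y=k\}$ by a function of $X$. A function orthogonal to the intercept scores and to all functions of $X$ is therefore orthogonal to all functions of $Y$. The form of $\psi_\theta$ plays no role, which explains why the result of [9] extends to every smooth odds ratio model.

## APPENDIX: PROOFS

**A.1. Proof of Theorem 1 (centering).** All functions are evaluated at $\lambda^\circ$. By (3.2),

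$$e_k^Ts=1\{Y=k\}-p_k(X)$$

for $k\ge1$, and summing these equations gives the same formula for $k=0$. Since $E^*(s\mid X)=0$,

$$\mathbf Ie_k=E^*\big[s\,(1\{Y=k\}-p_k(X))\big]=E^*\big[s\,1\{Y=k\}\big]=r_kEs_k(X_k).$$

This is (a). For (b), subtract $\sum_kr_k(e_k/r_k)(e_k/r_k)^T$ from the second moment

$$\sum_kr_kE[\varphi_k(X_k)\varphi_k(X_k)^T]=\mathbf I^{-1}E^*(ss^T)\mathbf I^{-1}=\mathbf I^{-1}.\qquad\square$$

**A.2. Proof of Theorem 2 (consistency).** The first sum in (3.3) is the covariance matrix of the vectors $Du_l$ under the weights $p_l$, so its norm is at most $\max_l\|Du_l\|^2$. Hence

$$\|D^2\log p_k\|\le1+\max_l\|D_\theta\psi_l\|^2+2\max_l\|D_\theta^2\psi_l\|.$$

By (M), continuity and dominated convergence,

$$\omega(\varepsilon):=E^*\sup_{\|\lambda-\lambda^\circ\|\le\varepsilon}\|D^2\log p_Y(X\mid\lambda)-D^2\log p_Y(X\mid\lambda^\circ)\|\longrightarrow0\qquad(\varepsilon\to0).$$

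Apply (3.1) to this supremum and to the integrand in (3.4). For each $\varepsilon\le\varepsilon^\circ$ we obtain

$$\limsup_{n\to\infty}\ \sup_{\|\lambda-\lambda^\circ\|\le\varepsilon}\|n^{-1}\mathbf J(\lambda)-\mathbf I\|\le\omega(\varepsilon)\qquad\text{almost surely.}\tag{A.1}$$

(a) Under (N2), the segment from $\lambda^\circ$ to $\hat\lambda$ lies in any given ball about $\lambda^\circ$ with probability tending to one. So (A.1) gives (N3) and (N4).

(b) Let $2c$ be the least eigenvalue of $\mathbf I$, and give $B$ a radius $\varepsilon\le\varepsilon^\circ$ with $\omega(\varepsilon)<c$. By (A.1), almost surely for all large $n$, the eigenvalues of $\mathbf J$ are at least $nc$ throughout $B$. Then $\ell$ is strictly concave on $B$, and Taylor's formula gives

$$0\le\ell(\hat\lambda)-\ell(\lambda^\circ)\le\|D\ell(\lambda^\circ)\|\,\|\hat\lambda-\lambda^\circ\|-\tfrac12nc\|\hat\lambda-\lambda^\circ\|^2.$$

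Since $n^{-1}D\ell(\lambda^\circ)\to E^*s=0$ by (3.1), we have $\hat\lambda\to\lambda^\circ$ almost surely. Thus $\hat\lambda$ is eventually interior to $B$ and solves $D\ell=0$. Strict concavity gives both uniqueness statements.

(c) Now $D^2u_l=0$, so $\ell$ is concave on $\mathbb R^{S+K}$ by (3.3). Its stationary points are its global maximizers, and they form a convex set. By (b) this set eventually meets $B$ in a single interior point, so it contains no other point. $\square$

**A.3. Proof of Theorem 3 (normality) and the corollary.** Since $\sum_kn_ke_k/r_k=n\sum_ke_k=0$,

$$T_n:=n^{-1/2}\,\mathbf I^{-1}D\ell(\lambda^\circ)=\sum_k\sqrt{r_k}\;\frac1{\sqrt{n_k}}\sum_i\big[\varphi_k(X_{ki})-e_k/r_k\big].$$

The summands are centered by Theorem 1(a). The central limit theorem in the $K+1$ independent subsamples gives $T_n\xrightarrow{\mathcal L}N(0,\mathbf V)$. Integrating the Hessian from $\lambda^\circ$ to $\hat\lambda$ and using (N1),

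$$\mathbf A_n\sqrt n(\hat\lambda-\lambda^\circ)=n^{-1/2}[D\ell(\lambda^\circ)-D\ell(\hat\lambda)]=\mathbf IT_n+o_P(1).$$

By (N3), $\mathbf A_n$ converges in probability to the invertible matrix $\mathbf I$. Therefore $\sqrt n(\hat\lambda-\lambda^\circ)=T_n+o_P(1)$, which proves (a). Part (b) follows from $\mathbf V_{\theta\theta}=[\mathbf I^{-1}]_{\theta\theta}$.

Under (N4), $\mathbf J(\hat\lambda)$ is positive definite with probability tending to one, and $n[\mathbf J(\hat\lambda)^-]_{\theta\theta}$ converges in probability to the positive definite matrix $[\mathbf I^{-1}]_{\theta\theta}$. Slutsky's lemma gives (c). $\square$

**A.4. Supplement on local and global maximizers.** We first show that Theorem 2(c) does not extend to nonlinear models.

EXAMPLE. Let $K=S=1$ and $n_0=n_1$, let $Q_0=Q_1$ be uniform on $\{0,1,2\}$, and put

$$\psi_1(0,\theta)=0,\qquad\psi_1(1,\theta)=\frac{\theta}{1+\theta^4},\qquad\psi_1(2,\theta)=\frac{\theta^3}{1+\theta^4}.$$

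Then $\theta^\circ=0$. For $\theta\ne0$ we have $\psi_1(2,\theta)/\psi_1(1,\theta)=\theta^2$, and $\psi_1(1,\theta)$ has the sign of $\theta$. Also $D_\theta\psi_1(1,0)=1$. So $\theta\mapsto\psi_1(\cdot,\theta)$ is injective with nowhere vanishing derivative, which gives Conditions (C3) and (R2″) of [8]. The smoothness, growth and moment conditions there hold because $X$ has finite range and $\psi_1$ is smooth with $|\psi_1|\le|\theta|$.

Let $F_n$ be the event that $\ell$ has a unique global maximizer and that it satisfies $|\hat\theta|<1$. Theorem 4 of [8] would give $P(F_n)\to1$. Interchanging the values $1$ and $2$ in the data preserves their distribution. It turns $\ell(\theta,\gamma)$ into $\ell(1/\theta,\gamma)$ for $\theta\neq0$ and leaves $\ell(0,\gamma)$ unchanged. It thus maps $F_n\cap\{\hat\theta\ne0\}$ into the complement of $F_n$, so this intersection has probability at most $1/2$.

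If $\hat\theta=0$, the likelihood equations force the value $1$ to occur equally often in the two subsamples. By the central limit theorem the probability of this tends to zero. Hence $\limsup P(F_n)\le1/2$.

Local consistency does hold without any moment assumption beyond (R) on the derivatives. The integrability hypothesis below follows from Conditions (OR2) and (C2) of [8], and the argument is essentially Wald's [13].

PROPOSITION. *Suppose that $E^*\sup_{\|\theta\|\le\rho}|\psi_l(X,\theta)|<\infty$ for all $l$ and $\rho$. Let $B$ be a compact neighborhood of $\lambda^\circ$ containing no other $\lambda$ with $p_k(X\mid\lambda)=p_k(X\mid\lambda^\circ)$ almost surely for all $k$. Then, almost surely, the maximizers of $\ell$ over $B$ converge to $\lambda^\circ$ and eventually solve $D\ell=0$. Every sufficiently small closed ball about $\lambda^\circ$ is such a neighborhood.*

PROOF. We use the uniform strong law ([12], Example 19.8): if $f(x,\lambda)$ is measurable in $x$, continuous in $\lambda$ on a compact set and bounded by an integrable function of $x$, then its i.i.d. sample averages converge almost surely, uniformly in $\lambda$, to its continuous expectation. It applies in each subsample because $|\log p_k|\le\log(K+1)+2\max_l|u_l|$. So $\ell/n$ converges uniformly on $B$ to the continuous function $m(\lambda)=E^*\log p_Y(X\mid\lambda)$.

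The difference $m(\lambda^\circ)-m(\lambda)$ is the expected Kullback–Leibler divergence between the vectors $(p_k(X\mid\lambda^\circ))_k$ and $(p_k(X\mid\lambda))_k$. It is positive on $B\setminus\{\lambda^\circ\}$. Hence the maximizers converge to $\lambda^\circ$ and are eventually interior.

If the last assertion failed, there would be $\lambda_j\to\lambda^\circ$, $\lambda_j\ne\lambda^\circ$, such that $u_k=\log(p_k/p_0)$ satisfies $u_k(X\mid\lambda_j)=u_k(X\mid\lambda^\circ)$ almost surely for all $j$ and $k$. A limit point $t$ of the unit vectors $(\lambda_j-\lambda^\circ)/\|\lambda_j-\lambda^\circ\|$ would satisfy the right-hand side of (3.5), contradicting (R). $\square$
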